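\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\Arm}{\mathsf{Arm}}
\DeclareMathOperator{\conv}{conv}

\title{The Brownian backbone probability from gambler's ruin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai and Xie proved that the planar Brownian trace contains two disjoint paths from the $\varepsilon$-neighbourhood of its starting point to a macroscopic distance with probability asymptotic to $C/\log|\log\varepsilon|$. Their proof uses Liouville quantum gravity. We give a short proof that uses only textbook properties of Brownian motion and the existence of cut points. It applies to any number $k\ge2$ of disjoint paths.
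\end{abstract}

\section{Introduction}

Let $B$ be a planar Brownian motion started at $0$, and let $\tau$ be its hitting time of the unit circle. For $0<\varepsilon<r<1$, let $\Arm_k(\varepsilon,r)$ be the event that the set $B[0,\tau]$ contains $k$ pairwise disjoint continuous paths, each joining $\{|z|=\varepsilon\}$ to $\{|z|=r\}$.

\begin{theorem}\label{main}
For every $k\ge2$ and $r\in(0,1)$ there is a constant $C_{k,r}\in(0,\infty)$ such that
\[
\lim_{\varepsilon\to0}\P[\Arm_k(\varepsilon,r)]\cdot\log|\log\varepsilon|=C_{k,r}.
\]
\end{theorem}

\paragraph{Previous work.}
The case $k=2$, $r=\frac12$ is the main theorem of Cai and Xie \cite[Theorem~1.1]{CX}, who note that it extends to all $r$. To our knowledge theirs is the only previous proof. They split the trace into layers at its cut points, using Vir\'ag's theory of Brownian beads, and compute the laws of the conformal radii of the layers exactly. The computation rests on $\mathrm{SLE}_{8/3}$, conformal welding in Liouville quantum gravity (LQG), and Liouville theory on the annulus \cite{ARS,CFSX}. They conclude with a Tauberian argument, the Brownian disconnection exponent, and a continuum version of Menger's theorem. They ask for a derivation without LQG. They also raise the problem of $4,6,\dots$ disjoint paths, which their method does not treat.

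\paragraph{What is new.}
We prove Theorem~\ref{main} with none of those tools. This gives the requested derivation for $k=2$, and the cases $k\ge3$ appear to be new. We express the constant as an expectation, in \eqref{const}. We do not recover the exact conformal radius laws of \cite{CX}, or their expression for the constant in terms of layers.

The idea is to reveal the trace from the outside in. The first scale at which the $k$ paths cease to exist is then a stopping time. Gambler's ruin gives the tail of \emph{every} stopping time that satisfies one integrability condition (Section~\ref{s:tail}). Geometry is needed only to check that condition (Section~\ref{s:exist}) and to show that the constant is not zero (Section~\ref{s:pos}).

\paragraph{Inputs.}
We use the strong Markov property, invariance under scaling, rotation and time reversal, neighbourhood recurrence, and the fact that $B$ never returns to $0$. We also use the following three facts. The first two are in textbooks such as \cite{Bass}. The third is Burdzy's theorem \cite{Bur}, and cut points are an input to \cite{CX} as well.
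\begin{itemize}
\item \emph{Gambler's ruin.} Started at $z$ with $0<a\le|z|\le b$ and $a<b$, Brownian motion reaches radius $b$ before radius $a$ with probability $\log(|z|/a)/\log(b/a)$.
\item \emph{Support theorem.} If $\varphi:[0,1]\to\mathbb C$ is continuous, $\varphi(0)=0$ and $\delta>0$, then $\P[\sup_{t\le1}|B_t-\varphi(t)|<\delta]>0$.
\item \emph{Cut points exist.} Almost surely there is $t\in(0,1)$ with $B[0,t)\cap B(t,1]=\emptyset$.
\end{itemize}
All $\sigma$-fields are completed. Events asserting the existence of paths or cut times are analytic sets, and hence measurable.

\paragraph{Credit for ideas.}
Renewal across scales is also the starting point of \cite{CX}. Our renewal set depends only on $|B|$, and is of the kind studied for the ``firework process'' in \cite{GGJR}. Reading off a $1/\log n$ tail from a convolution identity by monotonicity goes back to Dvoretzky and Erd\H os \cite{DE}. Lemma~\ref{tail} is analogous to results that express a tail constant as the defect in optional stopping \cite{AGY,ELY}. The gluing of crossings in Section~\ref{s:pos} is standard in percolation.

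\section{The tail of a stopping time}\label{s:tail}

Fix $k$ and $r$. Say that $z$ has \emph{depth} $x$ if $|z|=r^x$, and give the origin depth $+\infty$. For integers $m\ge0$ let $T_m$ be the first time at which $B$ has depth $m$, so that $\tau=T_0>T_1>\cdots$. Let $\F_m$ be generated by the \emph{outer path} $(B_{(T_m+t)\wedge\tau})_{t\ge0}$. These $\sigma$-fields increase with $m$. Using complex division, define the normalised \emph{inner path}
\[
\beta^m_t=B_{(r^{2m}t)\wedge T_m}\big/B_{T_m},\qquad t\ge0 .
\]
Then
\begin{equation}\label{indep}
\beta^m\text{ is independent of }\F_m\text{ and has the same law as }\beta^0 .
\end{equation}
Indeed, rotating $B$ rotates $B_{T_m}$ and leaves $\beta^m$ unchanged, so these two are independent. By the strong Markov property, the law of the outer path given the past depends only on $B_{T_m}$. The equality in law is scaling.

Let $R_m$ be the largest integer $h\ge0$ such that $B[T_m,\tau]$ reaches depth $m+h$. It is almost surely finite, and $R_0=0$. For $j\ge0$, we have $R_{m+j}=0$ exactly when $R_m\le j$ and $B[T_{m+j},T_m]$ does not reach depth $m+j+1$. The latter event depends only on $\beta^m$, and has probability $1/(j+1)$ by gambler's ruin. Hence
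\begin{equation}\label{ruin}
\P[R_{m+j}=0\mid\F_m]=\frac{\1\{R_m\le j\}}{j+1}.
\end{equation}
Put
\[
N_n=\#\{0\le m<n:R_m=0\}\quad(0\le n\le\infty),\qquad H_n=\sum_{j=1}^n\frac1j,\quad H_0=0 .
\]
Taking $m=0$ in \eqref{ruin} gives $\E N_n=H_n$.

\begin{lemma}\label{tail}
Let $S$ be an $(\F_m)$-stopping time, possibly infinite, with $\E N_S<\infty$. Then $\P[S>n]\le \E N_S/H_n$ for all $n\ge1$, so $S<\infty$ almost surely. Moreover,
\[
\lim_{n\to\infty}\P[S>n]\log n=\E N_S-\E H_{R_S}\in[0,\infty).
\]
\end{lemma}

\begin{proof}
Write $q_n=\P[S>n]$. Count separately the zeros of $R$ before $S$ and those from $S$ on. Applying \eqref{ruin} on each event $\{S=m\}$ with $m<n$, we get
\[
H_n=\E N_n=\E N_{S\wedge n}+\E\big[H_{n-S}-H_{R_S\wedge(n-S)};\,S<n\big].
\]
Since $\E[H_{n-S};\,S<n]=\sum_{j=1}^n(1-q_{n-j})/j$, this says that
\begin{equation}\label{conv}
a_n:=\sum_{j=1}^n\frac{q_{n-j}}{j}=\E N_{S\wedge n}-\E\big[H_{R_S\wedge(n-S)};\,S<n\big].
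\end{equation}
The sequence $(q_n)$ is nonincreasing, so $q_nH_n\le a_n\le\E N_S$. This is the first claim, and it gives $q_n\to0$.

By monotone convergence in each term on the right of \eqref{conv}, $a_n\to a:=\E N_S-\E H_{R_S}$, and $0\le a\le\E N_S$. Splitting the sum $a_{2n}$ at $j=n$ gives
\[
a_{2n}-\frac1n\sum_{i=0}^{n-1}q_i\ \le\ q_nH_n\ \le\ a_n .
\]
Both bounds tend to $a$, and $H_n\sim\log n$.
\end{proof}

\section{The limit exists and is finite}\label{s:exist}

For $n\ge2$ let $A_n=\Arm_k(r^n,r)$, the event that $k$ disjoint paths in $B[0,\tau]$ run from depth $n$ to depth $1$. Let $A_0$ and $A_1$ be the sure event. The events $A_n$ decrease. After its last visit to depth $n$, each of the $k$ paths lies in $B[T_n,\tau]$, because $B[0,T_n)$ lies at depth greater than $n$. So $A_n\in\F_n$, and
\[
D=\inf\{n:A_n\text{ fails}\}
\]
is a stopping time with $\{D>n\}=A_n$.

\begin{lemma}\label{cut}
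$\P[A_L]<1$ for some $L\ge2$.
\end{lemma}

\begin{proof}
Say that $t\in(0,s)$ \emph{cuts} $B[0,s]$ if $B[0,t]\cap B[t,s]=\{B_t\}$. Suppose that some $t<T_1$ cuts $B[0,\tau]$. As $0\notin B[t,\tau]$, for large $L$ every path in the trace from depth $L$ to depth $1$ starts in $B[0,t]$ and ends in $B[t,\tau]$. Being connected, it contains $B_t$, so $A_L$ fails. It therefore suffices to show that such a $t$ exists with positive probability.

By Burdzy's theorem, almost surely some $t$ cuts $B[0,1]$. The convex hull $\conv B[0,1]$ has an extreme point other than $B_t$. This point lies in one of $B[0,t]$ and $B[t,1]$, and outside the convex hull of the other. By time reversal, with probability at least $\frac12$ some $t$ cuts $B[0,1]$ and satisfies $B[t,1]\not\subset\conv B[0,t]$. By continuity, for some rational $s$ the event
\[
E_s=\{\text{some $t$ cuts $B[0,s]$ and satisfies }B_s\notin\conv B[0,t]\}
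\]
has positive probability. By scaling, $\P[E_s]$ does not depend on $s$, so $\P[E_s,\,s<T_1]>0$ for small $s$. On this event some ray from $B_s$ avoids $B[0,t]$. By the Markov property and the support theorem, with positive conditional probability $B$ then stays near the ray and reaches the unit circle without hitting $B[0,t]$. In that case $t<T_1$ cuts $B[0,\tau]$.
\end{proof}

We now show that $\E N_D<\infty$. Suppose that $R_m=0$ and $D>m+L$. Take $k$ disjoint paths from depth $m+L$ to depth $1$, and stop them when they first reach depth $m+1$. Since $R_m=0$, the stopped paths avoid $B[T_m,\tau]$, so they lie in $B[0,T_m]$. Thus $A_L$ holds for the inner path $\beta^m$. By \eqref{indep},
\[
\P[R_m=0,\ D>m+L]\le\P[A_L]\,\P[R_m=0,\ D>m].
\]
Hence $(1-\P[A_L])\,\P[R_m=0,\ D>m]\le\P[m<D\le m+L]$. Summing over $m\ge0$ gives
\[
(1-\P[A_L])\,\E N_D\le L .
\]
So Lemma~\ref{tail} applies to $D$, and
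\begin{equation}\label{const}
\lim_{n\to\infty}\P[A_n]\log n=C_{k,r}:=\E\big[N_D-H_{R_D}\big]\in[0,\infty).
\end{equation}
If $n\ge2$ and $r^{n+1}<\varepsilon\le r^n$, then $A_{n+1}\subset\Arm_k(\varepsilon,r)\subset A_n$ and $\log|\log\varepsilon|=\log n+O(1)$. So the limit in Theorem~\ref{main} exists and equals $C_{k,r}$.

\section{The limit is positive}\label{s:pos}

Use depth and angle as coordinates, and fix $k$ disjoint closed intervals of angles $I_1,\dots,I_k$ of positive length. For $m\ge1$, say that a set \emph{contains pattern $m$} if, for every $i$, it contains
\begin{itemize}
\item a path in $[m,m+2]\times I_i$ from depth $m$ to depth $m+2$ (a radial crossing), and
\item a path in $[m,m+1]\times I_i$ whose angle runs from one end of $I_i$ to the other (an angular crossing).
\end{itemize}
In each sector, the angular crossing of pattern $m+1$ meets the radial crossings of patterns $m$ and $m+1$. The sectors are disjoint, so
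\begin{equation}\label{glue}
\text{if $B[0,\tau]$ contains patterns $1,\dots,n$, then $A_n$ holds.}
\end{equation}

Brownian motion started at depth $m$ draws pattern $m$ before reaching depth $m-1$ or $m+3$ with probability at least some $c\in(0,1)$. To see this, apply the support theorem to a curve in this annulus that traverses the relevant midline of each of the $2k$ rectangles, overshooting slightly at both ends. The same curve, with a smaller tolerance, serves for nearby starting points. So by compactness and scaling, $c$ can be chosen independent of the starting point and of $m$.

Call $m\ge1$ \emph{bad} if $B[T_m,\tau]$ does not contain pattern $m$. This event belongs to $\F_m$.

\begin{lemma}\label{bad}
For integers $m\ge1$ and $h\ge3$, we have $\P[m\text{ is bad},\ R_m\ge h]\le 1/(c^2mh)$.
\end{lemma}

\begin{proof}
Split the unstopped motion after $T_m$ into \emph{rounds}. A round starts at depth $m$, runs until it reaches depth $m-1$ or $m+3$, and ends at the next visit to depth $m$. Given the past, a round draws pattern $m$ with probability at least $c$. By gambler's ruin, it reaches depth $0$ with probability $\frac34\cdot\frac1m\le\frac1m$, and depth $m+h$ with probability $\frac14\cdot\frac3h\le\frac1h$. No round reaches both of these depths.

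Suppose that $m$ is bad and $R_m\ge h$, and let round $\ell$ be the first to reach depth $0$. Then one of the $\ell-1$ earlier rounds reaches depth $m+h$, and the other $\ell-2$ fail to draw the pattern. By the strong Markov property, the probability is at most
\[
\sum_{\ell\ge2}(\ell-1)(1-c)^{\ell-2}\,\frac1{mh}=\frac1{c^2mh}.\qedhere
\]
\end{proof}

Let $K\ge1$, and let $S$ be the first bad $m\ge K$, which is a stopping time. If $R_m=0$ and $m\ge1$, then $m$ is bad. So $N_S=N_K$, and Lemma~\ref{tail} applies with $\E N_S=H_K$.

Given $h\ge3$, choose $n$ with $\sqrt h\le H_n\le2\sqrt h$. By Lemmas~\ref{tail} and~\ref{bad},
\[
\P[R_S\ge h]\le\P[S>n]+\sum_{m=1}^n\P[m\text{ is bad},\ R_m\ge h]
\le\frac{H_K}{H_n}+\frac{H_n}{c^2h}\le\frac{H_K+2c^{-2}}{\sqrt h}.
\]
Since $\sum_{h>16}h^{-3/2}\le\frac12$, it follows that
\[
\E H_{R_S}=\sum_{h\ge1}\frac{\P[R_S\ge h]}{h}\le H_{16}+\frac{H_K}2+c^{-2}.
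\]
Fix $K$ so large that the right side is less than $H_K$. Lemma~\ref{tail} then gives
\begin{equation}\label{lower}
\lim_{n\to\infty}\P[S>n]\log n=H_K-\E H_{R_S}>0 .
\end{equation}

It remains to supply the first $K$ patterns. Let $n\ge K$. If $S>n$, then $B[0,\tau]$ contains patterns $K,\dots,n$. By scaling, $B[0,T_1]$ therefore contains patterns $K+1,\dots,n+1$ with probability at least $\P[S>n]$. Given the path up to $T_1$, the set $B[T_1,\tau]$ contains patterns $1,\dots,K$ with probability at least some constant $c'>0$, by the strong Markov property and the support theorem as above. By \eqref{glue},
\[
\P[A_n]\ge c'\,\P[S>n]\qquad(n\ge K).
\]
With \eqref{const} and \eqref{lower}, this gives $C_{k,r}>0$ and completes the proof of Theorem~\ref{main}.\qed

\end{document}
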